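# A short proof of the joint central limit theorem for pooled and groupwise spiked eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beisson, Vallet, Giremus and Ginolhac proved a joint central limit theorem for the leading eigenvalues of several spiked sample covariance matrices and of their pooled matrix. We give a short, elementary proof under the same hypotheses. Sylvester's law of inertia reduces each eigenvalue to one Gaussian quadratic form, and one linear equation gives every nonzero covariance. The same tools give their almost sure limit theorem and an extension to overlapping samples.

## 1. Results and previous work

Fix $K,L\ge1$ and $\sigma^2>0$. For $1\le \ell\le L$ and $1\le n\le N_\ell$, let $y_{n,\ell}\sim\mathcal N_{\mathbb C^M}(0,\sigma^2I+\Gamma_\ell)$ be independent, where $\Gamma_\ell\succeq0$ has rank $K$. The index $0$ denotes the pooled sample:

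$$
N=N_0=\sum_{\ell\ge1}N_\ell,\quad
\hat R_\ell=\frac1{N_\ell}\sum_n y_{n,\ell}y_{n,\ell}^*,\quad
\hat R_0=\sum_{\ell\ge1}\frac{N_\ell}N\hat R_\ell,\quad
\Gamma=\sum_{\ell\ge1}\frac{N_\ell}N\Gamma_\ell .
$$

Eigenvalues are listed in decreasing order. As in [1], assume that, as $M\to\infty$,

$$
M/N_\ell=c_\ell+o(M^{-1/2}),\quad
\lambda_k(\Gamma_\ell)=\gamma_{k,\ell}+o(M^{-1/2}),\quad
\lambda_k(\Gamma)=\gamma_k+o(M^{-1/2}),
$$

with $0<c_\ell<\infty$. Thus $1/c_0=\sum_{\ell\ge1}1/c_\ell$. Put

$$
\phi_c(\gamma,\sigma^2)=
\begin{cases}(\gamma+\sigma^2)(\gamma+\sigma^2c)/\gamma,&\gamma>\sigma^2\sqrt c,\\
\sigma^2(1+\sqrt c)^2,&\text{otherwise.}\end{cases}
$$

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 2]). *Suppose that $\Gamma_1=\dots=\Gamma_L$ and $\gamma_1>\dots>\gamma_K>\sigma^2\max_\ell\sqrt{c_\ell}$. Then*

$$
\sqrt M\big(\lambda_k(\hat R_\ell)-\phi_{c_\ell}(\gamma_k,\sigma^2)\big)_{1\le k\le K,\ 0\le\ell\le L}
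\ \Rightarrow\ \mathcal N\big(0,\operatorname{bdiag}(\Theta_1,\dots,\Theta_K)\big).
$$

*With $v_{k\ell}=(\gamma_k+\sigma^2)^2(1-\sigma^4c_\ell/\gamma_k^2)$, the nonzero entries of $\Theta_k$ are*

$$
(\Theta_k)_{\ell\ell}=c_\ell v_{k\ell},\qquad (\Theta_k)_{0\ell}=(\Theta_k)_{\ell0}=c_0v_{k\ell}.
$$

*For $L\ge2$, each $\Theta_k$ is positive definite.*

The condition $L\ge2$ is implicit in [1]. It is needed because $\hat R_0=\hat R_1$ when $L=1$.

We also reprove the companion result, in which the $\Gamma_\ell$ may differ and the spikes may be repeated or subcritical.

**Theorem B** ([1, Theorem 1]). *Almost surely, $\lambda_k(\hat R_0)\to\phi_{c_0}(\gamma_k,\sigma^2)$ for $k\le KL$, and $\lambda_{KL+1}(\hat R_0)\to\sigma^2(1+\sqrt{c_0})^2$.*

### Previous work

For one sample, these results go back to Baik, Ben Arous and Péché [2], Baik and Silverstein [3], Paul [4], and Bai and Yao [5]. Johnstone and Yang [6] give a streamlined account, and Wang, Su and Yao [7] treat several spikes jointly. The additional difficulty in Theorem A is the dependence between $\hat R_0$ and $\hat R_\ell$.

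The proof in [1] is the only proof of Theorem A that I know. It first proves Theorem B, using a linearization and Rouché's theorem. It then expands $2K\times2K$ determinants in three families of resolvent forms, with $4K(L+1)$ real coordinates in all. Their joint normality comes from a perturbed differential equation for the characteristic function. That equation is derived by Gaussian integration by parts, the Poincaré inequality and a smooth cutoff, with the computation presented for one representative term.

The closest other result is the functional limit theorem of Dörnemann and Paul [8] for nested samples of real, possibly non-Gaussian data. It uses a limit theorem for sesquilinear forms. The authors name the evaluation of the mixed resolvent traces as one of their key technical challenges.

### What is new

The contribution is the proof, which makes three simplifications.

1. **One linear equation gives the covariances.** We use the $N\times N$ Gram matrix and leave out one *coordinate* of the data. Every sample contains every coordinate, so this is a rank-one change of all the resolvents at once. The mixed trace then satisfies a closed scalar equation (Lemma 2(a)).
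2. **No determinant is expanded.** The joint distribution function is read off from resolvents at deterministic points. We need no prior consistency or tightness of the eigenvalues, and no estimates uniform in the spectral parameter.
3. **Normality comes from a sum of independent exponential variables.** No Gaussian calculus or limit theorem for sesquilinear forms is used.

The only random matrix inputs are the Marchenko–Pastur law and the limit of the largest eigenvalue of a white Wishart matrix, both without rates.

The individual devices are classical. Conditioning on the noise coordinates is as in [4, 5], and deterministic test points also appear in [1]. Lemma 1 is the Birman–Schwinger principle. Leave-one-out identities are standard [9], and the cancellation in Lemma 2(b) is the simplest case of the "fluctuation averaging" used for local laws.

Sections 2–4 prove Theorem A. Section 5 proves Theorem B and the guarantees for the test of [1]. Section 6 extends Theorem A to arbitrary overlaps.

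## 2. Tools

By scaling, take $\sigma=1$. Write $\langle C\rangle=M^{-1}\operatorname{tr}C$, and call a vector *standard* if its law is $\mathcal N_{\mathbb C}(0,I/M)$. All dimensions are $O(M)$. Set

$$
\psi_\ell(a)=\frac a{c_\ell}+\frac a{a-1},\qquad e_\ell=\frac{(1+\sqrt{c_\ell})^2}{c_\ell}.
$$

The function $\psi_\ell$ maps $[1+\sqrt{c_\ell},\infty)$ increasingly onto $[e_\ell,\infty)$, and

$$
\phi_{c_\ell}(\gamma,1)=c_\ell\,\psi_\ell\big(1+\max(\gamma,\sqrt{c_\ell})\big).
$$

**White Wishart matrices** ([10, 11]; see [9, Chapters 3 and 5]). Let $H=\sum x_ix_i^*$, summed over $M-r$ independent standard vectors in $\mathbb C^{N_\ell}$, with $r$ fixed. For fixed $j$, $a>1+\sqrt{c_\ell}$ and $z_M\to\psi_\ell(a)$, almost surely

$$
\lambda_j(H)\to e_\ell,\qquad \langle(z_M-H)^{-1}\rangle\to1/a. \tag{MP}
$$

The second limit is the smaller root $s$ of the Marchenko–Pastur equation $z=1/(c_\ell s)+1/(1-s)$ at $z=\psi_\ell(a)$.

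**Quadratic forms.** Let $x$ be standard and let $C$ be a fixed Hermitian matrix with eigenvalues $\mu_j$. Diagonalizing $C$ gives

$$
x^*Cx-\langle C\rangle\overset d=\frac1M\sum_j\mu_j(E_j-1), \tag{Q}
$$

where the $E_j$ are independent exponential variables of mean one. This variable has mean zero, variance $M^{-2}\operatorname{tr}C^2$, and fourth moment $O(M^{-2}\|C\|^4)$. The last bound extends to arbitrary $C$ by splitting it into Hermitian and anti-Hermitian parts. If $x'$ is an independent standard vector, then $\mathbb E|x^*Cx'|^2=M^{-2}\operatorname{tr}C^*C$.

**Lemma 1.** *Let $H\succeq0$ be $N\times N$, let $Z$ be $N\times r$, and let $z>\|H\|$. For $k\le r\le N$,*

$$
\lambda_k(H+ZZ^*)\le z\iff\lambda_k\big(Z^*(z-H)^{-1}Z\big)\le1 .
$$

*Proof.* Put $V=(z-H)^{-1/2}Z$. The matrices $H+ZZ^*-z$ and $VV^*-I$ are congruent, so they have equally many positive eigenvalues. The nonzero eigenvalues of $VV^*$ and $V^*V$ agree. ∎

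## 3. Two traces

Let $x_1,\dots,x_M$ be independent standard vectors in $\mathbb C^N$. Let $P_\ell$ be the coordinate projection onto the indices of sample $\ell$, with $P_0=I$. Put

$$
H=\sum_{i>K}x_ix_i^*,\qquad H_\ell=P_\ell HP_\ell .
$$

In this section the indices $i,j$ run over $K+1,\dots,M$.

Fix $\gamma>\max_\ell\sqrt{c_\ell}$ and put

$$
\alpha=1+\gamma,\qquad D_\ell=\psi_\ell'(\alpha)=\frac1{c_\ell}-\frac1{\gamma^2}>0.
$$

Take deterministic sequences $z_\ell\to\psi_\ell(\alpha)$ and a constant $0<\eta<\min_\ell(\psi_\ell(\alpha)-e_\ell)$. Define

$$
B_\ell=\begin{cases}P_\ell(z_\ell-H_\ell)^{-1}P_\ell,&\text{if }\|H_\ell\|\le z_\ell-\eta,\\0,&\text{otherwise.}\end{cases} \tag{1}
$$

Then $\|B_\ell\|\le1/\eta$ always. Let $\mathcal G$ be the event that the first case holds for every $\ell$. By (MP), $\mathbb P(\mathcal G)\to1$ and $\langle B_\ell\rangle\to1/\alpha$.

**Lemma 2.**

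(a) *If $m\in\{0,\ell\}$, then $\langle B_\ell B_m\rangle\to1/(\alpha^2D_m)$ in probability.*

(b) $\psi_\ell\big(1/\langle B_\ell\rangle\big)=z_\ell+o_P(M^{-1/2})$.

*Proof.* Define $B_\ell^i$ by (1) with $x_ix_i^*$ deleted from $H$, including in the norm condition. It is bounded by $1/\eta$ and independent of $x_i$. Put $q_{\ell i}=x_i^*B_\ell^ix_i$.

Deleting terms decreases $H_\ell$, so on $\mathcal G$ the first case of (1) still applies after deletion. On $\mathcal G$, the definition and the resolvent identity give

$$
B_m(z_m-H)P_m=P_m, \tag{2}
$$

$$
B_\ell-B_\ell^i=B_\ell x_ix_i^*B_\ell^i,\qquad\text{hence}\qquad(1-q_{\ell i})B_\ell x_i=B_\ell^ix_i. \tag{3}
$$

Let $C$ be $B_\ell$ or $B_\ell B_m$, and let $C^i$ be its version with $x_i$ deleted. On $\mathcal G$, the matrix $C-C^i$ has bounded norm and rank at most two, so $\langle C^i\rangle=\langle C\rangle+O(1/M)$ uniformly in $i$. By (Q), $\sum_i\mathbb E|x_i^*C^ix_i-\langle C^i\rangle|^4=O(1/M)$. Therefore

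$$
\max_i\big|x_i^*C^ix_i-\langle C\rangle\big|=o_P(1). \tag{4}
$$

In particular, $1/(1-q_{\ell i})=\alpha/\gamma+o_P(1)$ uniformly in $i$.

**(a)** Put $T=\langle B_\ell B_m\rangle$, which is bounded. Multiply (2) on the right by $B_\ell$, use $P_mB_\ell=B_\ell$, and take traces. By (3) and (4), with probability tending to one,

$$
\langle B_\ell\rangle
=z_mT-\frac1M\sum_i\frac{x_i^*B_\ell^iB_m^ix_i}{(1-q_{\ell i})(1-q_{mi})}
=\Big(z_m-\frac{\alpha^2}{\gamma^2}\Big)T+o_P(1).
$$

The left side tends to $1/\alpha$. The coefficient of $T$ tends to $\alpha/c_m+\alpha/\gamma-\alpha^2/\gamma^2=\alpha D_m>0$. This proves (a).

**(b)** Drop the index $\ell$ from $B$, $q$ and $z$, and put

$$
s=\langle B\rangle,\qquad\varepsilon_i=q_i-\langle B^i\rangle,\qquad\bar\varepsilon=\frac1M\sum_i\varepsilon_i .
$$

On $\mathcal G$ we have $q_i=s+\varepsilon_i+O(1/M)$, and (Q) gives $\mathbb E\varepsilon_i^2=O(1/M)$. Take the trace of (2) with $m=\ell$ and use (3). Since (4) holds and $s\to1/\alpha<1$, we may Taylor expand around $s$:

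$$
\frac{N_\ell}M=zs-\frac1M\sum_i\frac{q_i}{1-q_i}
=zs-\frac s{1-s}-\frac{\bar\varepsilon}{(1-s)^2}+O_P(1/M).
$$

After division by $s$, this gives (b), provided that $\bar\varepsilon=o_P(M^{-1/2})$.

To check this, let $i\ne j$. Define $B^{ij}$ by deleting both $x_i$ and $x_j$, and put $\varepsilon_{ij}=x_i^*B^{ij}x_i-\langle B^{ij}\rangle$. The matrix $B^i-B^{ij}$ is bounded, is independent of $x_i$, and has rank at most one on $\mathcal G$. So (Q) gives

$$
\mathbb E(\varepsilon_i-\varepsilon_{ij})^2=M^{-2}\,\mathbb E\operatorname{tr}(B^i-B^{ij})^2
=O(M^{-2})+O(M^{-1})\,\mathbb P(\mathcal G^c)=o(1/M).
$$

The variable $\varepsilon_{ij}$ does not involve $x_j$, while $\varepsilon_j$ has mean zero given all vectors other than $x_j$. By Cauchy–Schwarz,

$$
\mathbb E\,\varepsilon_i\varepsilon_j=\mathbb E\,(\varepsilon_i-\varepsilon_{ij})\varepsilon_j=o(1/M).
$$

This expectation is the same for all pairs $i\ne j$. The diagonal terms contribute $O(M^{-2})$ to $\mathbb E\bar\varepsilon^2$, so $\mathbb E\bar\varepsilon^2=o(1/M)$. ∎

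## 4. Proof of Theorem A

Let $Y$ be the $M\times N$ matrix of all observations, written in an eigenbasis of $\Gamma$. Its rows are independent. In the notation of Section 3, we can therefore write

$$
\frac1MY^*Y=H+ZZ^*,\qquad Z=(\sqrt{a_1}\,x_1,\dots,\sqrt{a_K}\,x_K),\qquad a_k=1+\lambda_k(\Gamma).
$$

The two Gram matrices of a sample have the same nonzero eigenvalues, so

$$
\frac{N_\ell}M\lambda_k(\hat R_\ell)=\lambda_k(H_\ell+P_\ell ZZ^*P_\ell). \tag{5}
$$

Put $\alpha_k=1+\gamma_k$, $D_{k\ell}=1/c_\ell-1/\gamma_k^2$, and

$$
X_{k\ell}=\frac{\sqrt M\big(\lambda_k(\hat R_\ell)-c_\ell\psi_\ell(\alpha_k)\big)}{c_\ell D_{k\ell}} .
$$

We show that $X\Rightarrow\mathcal N(0,\Upsilon)$, where $\Upsilon=\operatorname{bdiag}(\Upsilon_1,\dots,\Upsilon_K)$ and the nonzero entries of $\Upsilon_k$ are

$$
(\Upsilon_k)_{\ell\ell}=\frac{\alpha_k^2}{D_{k\ell}},\qquad(\Upsilon_k)_{0\ell}=(\Upsilon_k)_{\ell0}=\frac{\alpha_k^2}{D_{k0}}.
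$$

This suffices, since multiplying row and column $\ell$ by $c_\ell D_{k\ell}=1-c_\ell/\gamma_k^2$, for each $\ell$, turns $\Upsilon_k$ into $\Theta_k$.

Fix real numbers $t_{k\ell}$ and set

$$
z_{k\ell}=\frac{N_\ell c_\ell}M\Big(\psi_\ell(\alpha_k)+\frac{D_{k\ell}t_{k\ell}}{\sqrt M}\Big)
=\psi_\ell(\alpha_k)+\frac{\psi_\ell'(\alpha_k)\,t_{k\ell}}{\sqrt M}+o(M^{-1/2}).
$$

Let $B_{k\ell}$ be the matrix (1) for $\gamma=\gamma_k$ and $z_\ell=z_{k\ell}$. Define

$$
\zeta_{k\ell}=\alpha_k^2\sqrt M\,\big(x_k^*B_{k\ell}x_k-\langle B_{k\ell}\rangle\big).
$$

**Step 1: reduction to $\zeta$.** Fix $k,\ell$ and put $F=Z^*B_{k\ell}Z$. By (5) and Lemma 1, with probability tending to one,

$$
X_{k\ell}\le t_{k\ell}\iff\lambda_k(F)\le1. \tag{6}
$$

By the moment formulas of Section 2, the off-diagonal entries of $F$ are $O_P(M^{-1/2})$, and $F_{jj}\to\alpha_j/\alpha_k$ in probability. These limits are strictly decreasing in $j$, and $\lambda_k(F)\to1$.

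Let $u$ be a unit eigenvector for $\lambda_k(F)$. For $j\ne k$, row $j$ of $Fu=\lambda_k(F)u$ gives $u_j=O_P(M^{-1/2})$, so $|u_k|\to1$. Row $k$ then gives $\lambda_k(F)=F_{kk}+O_P(1/M)$.

Lemma 2(b) and the mean value theorem give

$$
1/\langle B_{k\ell}\rangle=\alpha_k+t_{k\ell}/\sqrt M+o_P(M^{-1/2}).
$$

Since $F_{kk}=a_kx_k^*B_{k\ell}x_k$ and $a_k=\alpha_k+o(M^{-1/2})$, it follows that

$$
\alpha_k\sqrt M\,\big(\lambda_k(F)-1\big)=\zeta_{k\ell}-t_{k\ell}+o_P(1). \tag{7}
$$

**Step 2: the limit of $\zeta$.** For a real vector $b=(b_{k\ell})$, put $C_k=\alpha_k^2\sum_\ell b_{k\ell}B_{k\ell}$. These bounded Hermitian matrices depend only on $H$, which is independent of $x_1,\dots,x_K$.

By (Q), given $H$, the variable $b\cdot\zeta$ has the law of $M^{-1/2}\sum_j\mu_j(E_j-1)$, where the $\mu_j$ are the $KN$ eigenvalues of $C_1,\dots,C_K$. As $\mathbb Ee^{\mathrm iw(E_j-1)}=\exp(-w^2/2+O(|w|^3))$ for small $w$,

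$$
\mathbb E\big[e^{\mathrm i\,b\cdot\zeta}\mid H\big]=\exp\Big(-\frac12\sum_k\langle C_k^2\rangle+O(M^{-1/2})\Big).
$$

For distinct $\ell,m\ge1$ we have $B_{k\ell}B_{km}=0$, because the samples are disjoint. Lemma 2(a) covers all other pairs, so $\sum_k\langle C_k^2\rangle\to b^{\mathsf T}\Upsilon b$ in probability. Bounded convergence gives $\zeta\Rightarrow\mathcal N(0,\Upsilon)$.

**Step 3: conclusion.** By (6) and (7),

$$
\mathbb P(X_{k\ell}\le t_{k\ell}\ \forall k,\ell)=\mathbb P\big(\zeta_{k\ell}+o_P(1)\le t_{k\ell}\ \forall k,\ell\big)+o(1).
$$

The law $\mathcal N(0,\Upsilon)$ has continuous marginals, so the right side tends to its distribution function at $t$. Since $t$ was arbitrary, $X\Rightarrow\mathcal N(0,\Upsilon)$.

Finally, the block of $\Upsilon_k$ indexed by $1,\dots,L$ is diagonal and positive. Its Schur complement is

$$
\frac{\alpha_k^2}{D_{k0}^2}\Big(D_{k0}-\sum_{\ell\ge1}D_{k\ell}\Big)=\frac{\alpha_k^2}{D_{k0}^2}\cdot\frac{L-1}{\gamma_k^2}.
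$$

Hence $\Upsilon_k$ and $\Theta_k$ are positive definite for $L\ge2$. This proves Theorem A. ∎

## 5. The other theorems of [1]

### Proof of Theorem B

Put $r=KL$. Choose an orthonormal basis whose first $r$ vectors span a space containing the ranges of all the $\Gamma_\ell$. Separating the first $r$ rows of $Y$ gives $M^{-1}Y^*Y=ZZ^*+H$. Here $H$ is as in (MP) with $\ell=0$, and the $N\times r$ Gaussian matrix $Z$ is independent of $H$.

The matrix $(M/N)Z^*Z$ is the upper left $r\times r$ block of $\hat R_0$. Its mean $A$ satisfies $\lambda_k(A)\to1+\gamma_k$. Each entry is an average of $N$ independent variables with bounded fourth moments, so its fourth central moment is $O(M^{-2})$. By Borel–Cantelli, $(M/N)Z^*Z-A\to0$ almost surely.

Fix $a>1+\sqrt{c_0}$, and let $B$ be the truncated resolvent (1) of this $H$ at $z=\psi_0(a)$. The matrix $C=B-N^{-1}(\operatorname{tr}B)I$ is bounded and traceless, and its law is unitarily invariant. Hence there is a number $\kappa_M$ such that

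$$
\mathbb E|v^*Cv|^4=\kappa_M\,\mathbb E\|v\|^8
$$

for every random vector $v$ independent of $H$. Taking $v$ standard, (Q) shows that $\kappa_M=O(M^{-2})$. Now take $v=Zu$ with $u\in\mathbb C^r$ fixed, so that $\mathbb E\|v\|^8=O(1)$. Borel–Cantelli and polarization give $Z^*CZ\to0$ almost surely. Thus, by (MP),

$$
Z^*BZ=Z^*CZ+\langle B\rangle\frac MNZ^*Z=\frac Aa+o(1)\quad\text{almost surely.}
$$

Put $\nu_k=\lambda_k(H+ZZ^*)=(N/M)\lambda_k(\hat R_0)$. For $k\le r$, Lemma 1 shows that almost surely, for large $M$,

$$
\nu_k\le\psi_0(a)\ \text{ if }a>1+\gamma_k,\qquad \nu_k>\psi_0(a)\ \text{ if }a<1+\gamma_k.
$$

Also $\nu_k\ge\lambda_k(H)\to e_0$. Letting $a$ range over the rationals above $1+\sqrt{c_0}$ gives $\nu_k\to\psi_0(1+\max(\gamma_k,\sqrt{c_0}))$. Lastly, $\lambda_{r+1}(H)\le\nu_{r+1}\le\lambda_1(H)$ gives $\nu_{r+1}\to e_0$. ∎

### The test (Theorems 3 and 4 of [1])

Let $L\ge2$ and write $\gamma_{k,0}=\gamma_k$. Assume $\gamma_{1,\ell}>\dots>\gamma_{K,\ell}>\sqrt{c_\ell}$ for $0\le\ell\le L$, which is implied by Assumption 3 of [1]. The test uses

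$$
\hat\sigma^2=\sum_{\ell\ge1}\frac{N_\ell}{N(M-K)}\sum_{k>K}\lambda_k(\hat R_\ell),\qquad
S=\sum_{k\le K,\ \ell\ge1}(\hat\gamma_{k,0}-\hat\gamma_{k,\ell})^2 .
$$

Here $\hat\gamma_{k,\ell}$ is the largest solution $g$ of $\phi_{c_\ell}(g,\hat\sigma^2)=\lambda_k(\hat R_\ell)$, or $\hat\sigma^2\sqrt{c_\ell}$ if there is none.

The trace of $\hat R_\ell$ has mean $M+O(1)$ and variance $O(1)$. Its top $K$ eigenvalues converge almost surely by Theorem B, applied with $L=1$ when $\ell\ge1$. Hence $\hat\sigma^2=1+O_P(1/M)$, and $\hat\sigma^2\to1$ almost surely by Borel–Cantelli.

Near these limits, $\hat\gamma_{k,\ell}$ is a smooth function of $(\lambda_k(\hat R_\ell),\hat\sigma^2)$. So

$$
S\to\sum_{k,\ell}(\gamma_k-\gamma_{k,\ell})^2\quad\text{almost surely.}
$$

The limit is zero under the null hypothesis and positive under the alternatives allowed in [1]. This proves consistency.

Under the null hypothesis, $\partial_\gamma\phi_{c_\ell}(\gamma_k,1)=c_\ell D_{k\ell}$, so the delta method gives $\sqrt M(\hat\gamma_{k,\ell}-\gamma_k)=X_{k\ell}+o_P(1)$. Therefore

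$$
MS\Rightarrow\sum_{k,\ell}(\xi_{k0}-\xi_{k\ell})^2,\qquad \xi\sim\mathcal N(0,\Upsilon).
$$

This law has a continuous distribution function that is strictly increasing on $[0,\infty)$, and it depends weakly continuously on $\Upsilon$. Its quantiles computed from a consistent estimate of $\Upsilon$ are therefore consistent. By Slutsky's lemma, the plug-in test has the prescribed asymptotic level. ∎

## 6. Extension to overlapping samples

The argument also covers sliding windows and other overlap patterns. Related mixed traces are studied in [12], in connection with eigenvector overlaps, using two-resolvent local laws.

**Theorem C.** *Take $N=O(M)$ independent observations from $\mathcal N_{\mathbb C^M}(0,I+\Gamma)$, with spikes as in Theorem A. Let $\hat R_1,\dots,\hat R_L$ be the sample covariance matrices of deterministic subsets $I_1,\dots,I_L$ of $\{1,\dots,N\}$ satisfying*

$$
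\frac M{|I_\ell|}=c_\ell+o(M^{-1/2}),\qquad\frac{M\,|I_\ell\cap I_m|}{|I_\ell|\,|I_m|}\to c_{\ell m}.
$$

*Then $(X_{k\ell})$ converges in law to a centered Gaussian vector $(\xi_{k\ell})$ with*

$$
\operatorname{Cov}(\xi_{k\ell},\xi_{k'm})=\mathbf 1_{k=k'}\,\frac{(1+\gamma_k)^2\,c_{\ell m}}{1-c_{\ell m}/\gamma_k^2}.
$$

*Proof.* Let $P_\ell$ project onto the coordinates in $I_\ell$. Only the limit of $T=\langle B_\ell B_m\rangle$ in Section 3 must be recomputed. Put $d=\alpha/\gamma$ and $w=\langle P_mB_\ell\rangle$, and note that $z_\ell-d\to\alpha/c_\ell$. The proof of (4) applies unchanged to $C=P_mB_\ell$ and $C=P_mB_\ell B_m$.

Multiply (2), with index $\ell$, on the right by $P_m$ and take traces. The projections commute, so (3) and (4) give

$$
\langle P_\ell P_m\rangle=z_\ell w-\frac1M\sum_ix_i^*P_mB_\ell x_i=(z_\ell-d)w+o_P(1).
$$

Thus $w\to c_{\ell m}/(\alpha c_m)$ in probability. Next, multiply (2) on the right by $B_\ell$ and take traces:

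$$
w=z_mT-\frac1M\sum_ix_i^*P_mB_\ell B_mx_i .
$$

By (3), $x_i^*P_mB_\ell=x_i^*P_mB_\ell^i+(x_i^*P_mB_\ell x_i)\,x_i^*B_\ell^i$. By (3) and (4), each summand is therefore $dT+d^2wT+o_P(1)$, uniformly in $i$. Hence

$$
w=(\alpha/c_m-d^2w)\,T+o_P(1).
$$

Since $c_{\ell m}\le c_m<\gamma^2$, the coefficient of $T$ has a positive limit, and

$$
\alpha^4T\to\frac{\alpha^2c_{\ell m}}{1-c_{\ell m}/\gamma^2}
$$

in probability. The convergence argument of Section 4 now applies with this covariance. ∎
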